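\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\br}{\mathbb R}
\newcommand{\bc}{\mathbb C}
\newcommand{\cl}{\mathcal L}
\newcommand{\Be}{\mathrm B}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Gauge identities, cusp forms and complete families of identities for Bernoulli numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give, in every weight, an explicit basis of the space of all Euler-type identities for Bernoulli numbers. The identities that Buijs, Carrasquel-Vera and Murillo obtained from the gauge action span a subspace whose codimension is the dimension of the space of cusp forms. We prove that they are nevertheless complete in two senses. They generate every identity with three or more Bernoulli factors. They also span, in large weights, every family of identities shaped like those of Euler and Miki. In particular, all such families lift to Eisenstein series.
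\end{abstract}

\section*{Introduction}

Let $n\ge4$ be even. Following Buijs, Carrasquel-Vera and Murillo \cite{BCM}, we call a relation
$$
\sum_{\substack{k=0\\ k\ \text{even}}}^n\lambda_kB_kB_{n-k}=0,\qquad \lambda_k\in\bq,
$$
among Bernoulli numbers an {\em Euler-type identity} of weight $n$. We identify two such relations when they have the same sums $\lambda_k+\lambda_{n-k}$. They then form a vector space $V_n$ of dimension $\lfloor n/4\rfloor$. The best known examples are the identities of Euler and of Miki \cite{Mi},
$$
-(n+1)B_n=\sum_{k=2}^{n-2}\binom nkB_kB_{n-k},\qquad
2H_nB_n=\sum_{k=2}^{n-2}\frac{n}{k(n-k)}\Bigl(1-\binom nk\Bigr)B_kB_{n-k},
$$
where $H_n$ is the $n$th harmonic number.

Many others have been found, see for instance \cite{DS,Ge,PS,PT,Ro}. The main theorem of \cite{BCM} gives one for each triple of non-negative integers with sum $n-1$. It derives them from the Lawrence--Sullivan interval \cite{LS}, the differential graded Lie algebra that encodes the gauge action. An analogue for the disk has recently appeared in \cite{BM}. We call the identities of \cite{BCM} the {\em gauge identities} and denote their span by $W_n$. It is shown there that $W_n$ contains the two examples above, but that $W_{12}\ne V_{12}$. Our first result is a family from which nothing is missing.

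\begin{theorem}\label{basis}
Let $p,q\ge2$ be even and $n=p+q$. Then
\begin{multline*}
(2^n-2^p-2^q+2)\binom npB_pB_q=\Bigl(\binom np-2^n\Bigr)B_n\\
+\sum_{k=2}^{n-2}2^{n-k}\binom nk\Bigl[\binom{k-1}{p-1}+\binom{k-1}{q-1}\Bigr]B_kB_{n-k}.
\end{multline*}
For each even $n\ge4$, the identities with $p\le q$ form a basis of $V_n$.
\end{theorem}

We then determine how far the gauge identities reach. The codimension of $W_n$ in $V_n$ is the dimension of the space $\mathcal S_n$ of cusp forms of weight $n$ for $\mathrm{SL}_2(\bz)$. This is a reformulation of the Eichler--Shimura theorem, see Proposition \ref{defect}. The defect disappears as soon as there are more than two factors.

\begin{theorem}\label{higher}
Let $r\ge3$. Every relation
$$
\sum_{\substack{k_1+\dots+k_r=n\\ k_i\ge0\ \text{\em even}}}\lambda_{k_1,\dots,k_r}B_{k_1}\cdots B_{k_r}=0,
$$
regarded as a form of degree $r$ in the symbols $B_0,B_2,B_4,\dots$, is a linear combination of gauge identities multiplied by monomials of degree $r-2$.
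\end{theorem}

It also disappears for identities given by one formula of the classical kind for all $n$. Call a function {\em tame} if it is holomorphic and of polynomial growth on some sector $|\arg(z-A)|\le\frac\pi2+\varepsilon$, with $A,\varepsilon>0$. Tame functions form a ring. It contains the rational functions, $z^\alpha$, $\log z$, the harmonic numbers of every order, and the quotients $\Gamma(z+\alpha)/\Gamma(z+\beta)$. A family of complex coefficients $\lambda_k=\lambda_k(n)$ is {\em tame} if there is an even $K$ such that:
\begin{itemize}
\item for $K\le k\le n-K$, $\lambda_k$ is a fixed finite sum of terms $h(n)a(k)b(n-k)$ and $h(n)a(k)b(n-k)\binom nk$, with $h,a,b$ tame;
\item for each even $k<K$, $\lambda_k+\lambda_{n-k}$ is a tame function of $n$.
\end{itemize}
The identities of Euler, Miki and Matiyasevich (see \cite{PS}) are tame. The next theorem is a converse to the main theorem of \cite{BCM}.

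\begin{theorem}\label{tame}
If a tame family satisfies $\sum_{k\ \text{\em even}}\lambda_kB_kB_{n-k}=0$ for all large even $n$, then for all large even $n$ this identity is a complex linear combination of gauge identities.
\end{theorem}

The angle is optimal: the theorem fails for $\varepsilon=0$ (Remark \ref{sharp}). Zagier observed that identities proved by a certain partial fraction method lift to Eisenstein series, see \cite[\S3]{Ro} and \cite{HST,Po}. Theorem \ref{tame} implies that a tame identity lifts however it was proved (Corollary \ref{lift}).

Let us comment on the methods and their sources. Theorem \ref{basis} comes from comparing two addition formulas modulo $2$. Reductions modulo $2$ are used for similar purposes in \cite{BvI,Za}.

For Theorem \ref{higher} we show that a functional equation in three variables has no nonzero solution with at most simple poles. The case without poles is contained in a theorem of Ilin and Ono \cite[Thm.~1.1]{IO}. Their proof uses the cohomology of arithmetic groups, and it includes a closely related step in which a simple pole is removed by means of Hecke operators. We give a direct proof, based on a three-variable version of Fukuhara's Dedekind symbols \cite{Fu}.

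For Theorem \ref{tame} we interpolate in $n$ in two ways and compute the difference. Comparing lateral Laplace transforms in this way is a basic device of resurgence theory \cite{Ec}.

Sections 1, 2 and 3 prove the three theorems in turn.

\section{Euler-type identities and the addition formulas}

Take indeterminates $X_k$ of weight $k$, for $k\ge0$ even, and put $X_k=0$ for $k$ odd. We regard an identity as a polynomial, homogeneous for both degree and weight, which vanishes at $X_k=B_k/k!$ ($k$ even). An Euler-type identity thus becomes the quadratic form $\sum\lambda_k\binom nk^{-1}X_kX_{n-k}$. The series
$$
C(u)=\sum_kX_ku^{k-1},\qquad T(u)=2C(2u)-C(u)=\sum_k(2^k-1)X_ku^{k-1}
$$
specialize to $\frac12\coth\frac u2$ and $\frac12\tanh\frac u2$. By the addition formulas, both
\begin{align*}
G(u,v)&=C(u+v)\bigl(C(u)+C(v)\bigr)-C(u)C(v),\\
\widetilde G(u,v)&=C(u+v)\bigl(T(u)+T(v)\bigr)-T(u)T(v)
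\end{align*}
specialize to the constant $\frac14$. The part of $G$ of weight less than $4$ is $3X_0X_2$. In even weight $n\ge4$ both series are polynomials in $u,v$. For $p,q\ge1$ with $p+q=n$, their coefficients of $u^{p-1}v^{q-1}$ are the following elements of $V_n$:
\begin{align}
G_p={}&\sum_{k=2}^{n-2}\Bigl[\binom{k-1}{p-1}+\binom{k-1}{q-1}\Bigr]X_kX_{n-k}\notag\\
&+\Bigl[\binom np-(-1)^p\Bigr]X_0X_n-X_pX_q,\label{Gp}\\
\widetilde G_p={}&\sum_{k=2}^{n-2}(2^{n-k}-1)\Bigl[\binom{k-1}{p-1}+\binom{k-1}{q-1}\Bigr]X_kX_{n-k}\notag\\
&-(-1)^p(2^n-1)X_0X_n-(2^p-1)(2^q-1)X_pX_q.\notag
\end{align}

\begin{proof}[Proof of Theorem \ref{basis}]
For $p$ even, the stated identity is $G_p+\widetilde G_p$. Apart from its term in $X_0X_n$, the form $\frac12(G_p+\widetilde G_p)$ has integer coefficients and is congruent to $X_pX_q$ modulo $2$. Hence the matrix of coefficients of $X_kX_{n-k}$ in these forms, for even $2\le k,p\le n/2$, has odd determinant. Its size is $\lfloor n/4\rfloor=\dim V_n$.
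\end{proof}

We now locate the gauge identities. For $a+b+c=n-1$, they are given in \cite{BCM} by
\begin{multline*}
\binom nk^{-1}\lambda_k=(-1)^c\binom{n-k}c\sum_{\ell=\max(0,k-b)}^{\min(a,k)}(-1)^{k-\ell}\binom k\ell\\
-(-1)^a\binom{n-k}a\sum_{\ell=\max(0,k-b)}^{\min(c,k)}(-1)^\ell\binom k\ell .
\end{multline*}

\begin{lemma}\label{span}
The space $W_n$ is spanned by $G_1,\dots,G_{n-1}$.
\end{lemma}

\begin{proof}
Put $u=x-y$ and $v=y-z$. For $k$ even, the number above is the coefficient of $x^ay^bz^c$ in
$$
u^k\,\frac{(u+v)^{n-k}-v^{n-k}}{u}+v^k\,\frac{(u+v)^{n-k}-u^{n-k}}{v},
$$
as one sees by expanding the first fraction in powers of $z$ and the second in powers of $x$. Multiplying by $X_kX_{n-k}$ and summing gives the weight $n$ part of $(u+v)G(u,v)$. So a linear form kills all the gauge identities of weight $n$ if and only if it kills all the $G_p$.
\end{proof}

Call a function of several variables {\em admissible} if it is symmetric and odd in each variable. For an admissible $h$ in two variables and $y_1+y_2+y_3=0$, write
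$$
\Delta h(y_1,y_2)=h(y_1,y_2)+h(y_2,y_3)+h(y_3,y_1),
$$
so that
\begin{equation}\label{Delta}
\Delta h(u,v)=h(u,v)-h(u+v,u)-h(u+v,v).
\end{equation}
Let $\mathcal P_n$ be the space of admissible homogeneous polynomials $P\in\bc[u,v]$ of degree $n-2$ with $\Delta P=0$. The Eichler--Shimura theorem \cite[\S1.1]{KZ} states that sending $f$ to the odd part of $\int_0^{i\infty}f(\tau)(u\tau-v)^{n-2}d\tau$ is an isomorphism $\mathcal S_n\to\mathcal P_n$.

\begin{proposition}\label{defect}
For every even $n\ge4$, $\dim V_n/W_n=\dim\mathcal S_n$.
\end{proposition}

\begin{proof}
Since $B_n\ne0$, the monomial $X_0X_n$ spans a complement of $V_n$ in the quadratic forms of weight $n$. So the complex linear forms on $V_n/W_n$ correspond to the linear forms $\phi$ that kill $W_n$ and $X_0X_n$. By Lemma \ref{span}, $\phi\mapsto\phi\bigl(C(u)C(v)\bigr)$ identifies these with $\mathcal P_n$. Here and below, $\phi$ is extended by zero to the other weights.
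\end{proof}

We shall need one more classical fact. Let $P\in\mathcal P_n$ correspond to $f=\sum a_me^{2\pi im\tau}$, and let $F(t)$, $t\in\br$, be the odd part of $\int_t^{i\infty}f(\tau)(\tau-t)^{n-2}d\tau$. Splitting the period integral at $v/u$, and substituting $-1/\tau$ for $\tau$ in one piece, gives
\begin{equation}\label{eichler}
P(u,v)=u^{n-2}F(v/u)+v^{n-2}F(u/v),\qquad u,v\in\br\setminus\{0\}.
\end{equation}
The function $F$ is a multiple of $\sum a_mm^{1-n}\sin2\pi mt$. We have $a_m=O(m^{n/2})$, and $f=0$ unless $n\ge12$. Hence $F$ is of class $C^1$ and the Fourier coefficients of $F'$ are $O(m^{-4})$.

\section{Identities of higher degree and Dedekind symbols}

This section proves Theorem \ref{higher}. We begin with a reciprocity law. For a function $Q$ of three variables, write $Q_x=Q(x,\cdot,\cdot)$.

\begin{lemma}\label{dedekind}
Let $Q\colon\bz^3\to\bc$ be admissible, and suppose that $\Delta Q_N$ factors through $(\bz/N)^2$ for each $N\ge1$. Then there are admissible functions $D_N$ on $(\bz/N)^2$ such that, with $D_0=0$ and $D_{-N}=-D_N$, we have $\Delta D_x=\Delta Q_x$ and
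\begin{equation}\label{recip}
Q(x,y,z)=D_x(y,z)+D_y(z,x)+D_z(x,y)
\end{equation}
for all integers $x,y,z$. If $Q$ is homogeneous of degree $w$, then $D_{tx}(ty,tz)=t^wD_x(y,z)$ for all integers $t\ge1$.
\end{lemma}

\begin{proof}
Suppose that $D_x$ has been constructed for $|x|<N$, with $\Delta D_x=\Delta Q_x$, and that (\ref{recip}) holds for $|x|,|y|,|z|<N$. This is trivial for $N=1$. For $|y|,|z|<N$ define the admissible function
$$
E(y,z)=Q(N,y,z)-D_y(z,N)-D_z(N,y).
$$
Let $y,y'>0$ with $y+y'=N$. By periodicity, and by (\ref{Delta}) applied to $Q_z-D_z$,
$$
E(y,z)+E(y',z)=Q_z(y,y')-D_z(y,y')-D_y(z,y')-D_{y'}(z,y)=0 .
$$
Thus $E(y,z)=E(y-N,z)$, and $E$ descends to a function $D_N$ on $(\bz/N)^2$.

Every class in $(\bz/N)^2$ has a representative with $0\le y_1<N$ and $-N<y_2\le0$, and then $|y_3|<N$. With indices modulo $3$,
$$
\Delta D_N(y_1,y_2)=\Delta Q_N(y_1,y_2)-\sum_{i}\bigl(D_{y_i}(N,y_{i+1})+D_{y_i}(N,y_{i+2})\bigr).
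$$
Each summand vanishes because $y_{i+2}\equiv-y_{i+1}\pmod{y_i}$. Hence $\Delta D_N=\Delta Q_N$.

When exactly one coordinate is $\pm N$, formula (\ref{recip}) holds by construction. Up to signs and order, there remain the triples $(N,N,z)$ with $|z|\le N$. For these, $D_N(N,z)=0$ and
$$
D_z(N,N)=-\Delta D_z(N,-N)=-\Delta Q_z(N,-N)=Q(N,N,z).
$$
This completes the induction. Finally, periodicity and (\ref{recip}) determine the $D_N$ recursively. If $Q$ is homogeneous, the functions $t^{-w}D_{tx}(ty,tz)$ also have these two properties, so they equal $D_x(y,z)$.
\end{proof}

Let $I$ be the ideal generated by the gauge identities. It suffices to show that every cubic monomial of weight $n$ is a multiple of $X_0^2X_n$ modulo $I$. Indeed, by induction on $r$, every form of degree $r\ge3$ and weight $n$ is then a multiple of $X_0^{r-1}X_n$ modulo $I$. For an identity this multiple is zero, since $B_n\ne0$.

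There is nothing to prove for $n<4$. So let $n\ge4$, and let $\phi$ be a linear form on the cubic forms of weight $n$ which kills $I$ and $X_0^2X_n$. We must show that $\phi=0$. Put $w=n-3$, which is odd, and
$$
Q(x,y,z)=\phi\bigl(C(x)C(y)C(z)\bigr),\qquad P(y,z)=\phi\bigl(X_0C(y)C(z)\bigr).
$$
Then $Q$ is an admissible Laurent polynomial, homogeneous of degree $w$, and $Q=P(y,z)/x+O(x)$ as $x\to0$. By Lemma \ref{span}, $G\equiv3X_0X_2$ modulo $I$. Hence $P\in\mathcal P_n$. Let $F$ be as in (\ref{eichler}). Then $\phi(X_0X_2X_{n-2})=F'(0)$, and
\begin{equation}\label{Qrel}
\Delta Q_z=-3F'(0)z^w,\qquad Q(y,y,z)=3F'(0)z^w-\partial_yP(y,z).
\end{equation}
The second formula follows from the first by letting $y_3\to0$.

\begin{lemma}\label{poles}
We have $F=0$.
\end{lemma}

\begin{proof}
We modify $Q$ so that Lemma \ref{dedekind} applies. For integers $g\ge1$ and $z$, put
$$
\kappa(g;z)=(w+1)g^{w+2}F(z/g)-zg^{w+1}F'(z/g).
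$$
Define an admissible function $\widehat Q$ on $\bz^3$ to be zero if $xyz=0$, and otherwise
$$
\widehat Q=Q(x,y,z)+\frac{\kappa(\gcd(x,y);z)}{xy}+\frac{\kappa(\gcd(y,z);x)}{yz}+\frac{\kappa(\gcd(z,x);y)}{zx}.
$$
We claim that, for $N\ge1$ and $g_i=\gcd(y_i,N)$,
\begin{equation}\label{periodic}
\Delta\widehat Q_N(y_1,y_2)=-3F'(0)N^w+\frac1N\sum_{i=1}^3g_i^{w+1}F'(y_{i+1}/g_i).
\end{equation}
Both sides are symmetric in $y_1,y_2,y_3$, and both vanish at $(0,0,0)$.

Suppose that no $y_i$ is zero. The three pairs $(y_i,y_{i+1})$ have the same gcd, and $\sum1/(y_iy_{i+1})=0$, so the terms $\kappa(\,\cdot\,;N)$ cancel. Since $y_{i+2}=-y_{i+1}-y_i$ and $F$ is odd and periodic,
$$
\frac{\kappa(g_i;y_{i+1})+\kappa(g_i;y_{i+2})}{y_iN}=\frac{g_i^{w+1}F'(y_{i+1}/g_i)}N .
$$
With (\ref{Qrel}), this gives (\ref{periodic}).

There remains the triple $(y,-y,0)$ with $y>0$. Put $g=\gcd(y,N)$. By (\ref{eichler}), $\partial_yP(y,N)=\kappa(y;N)/y^2+N^wF'(y/N)$. Also $\kappa(g;y)=-yg^{w+1}F'(0)$. So by (\ref{Qrel}) the left side of (\ref{periodic}) is
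$$
-\widehat Q(y,y,N)=-3F'(0)N^w+N^wF'(y/N)+2g^{w+1}F'(0)/N,
$$
which proves the claim.

The right side of (\ref{periodic}) is periodic modulo $N$. By Lemma \ref{dedekind} it equals $\Delta D_N$ for an admissible $D_N$, so its sum over $(\bz/N)^2$ is zero. Put $\mu_g=\frac1g\sum_{b\bmod g}F'(b/g)$. With $\varphi$ denoting Euler's function, we obtain
$$
F'(0)N^{w+2}=\sum_{g\mid N}\varphi(N/g)\,g^{w+1}\mu_g .
$$
The $\mu_g$ are bounded, so large primes $N$ give $F'(0)=0$. By induction, all $\mu_g$ vanish. If $F'(t)=\sum_{m\ge1}c_m\cos2\pi mt$, this says that $\sum_{j\ge1}c_{gj}=0$ for all $g$. Since $c_m=O(m^{-4})$, M\"obius inversion applies and gives $c_m=0$ for all $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
By Lemma \ref{poles} and (\ref{Qrel}), $Q$ is a polynomial with $\Delta Q_z=0$ and $Q(y,y,z)=0$. It is divisible by $xyz(x^2-y^2)(y^2-z^2)(z^2-x^2)$, so we may assume $w\ge9$. By Lemma \ref{dedekind}, the formula $\delta(y/N,z/N)=N^{-w}D_N(y,z)$ defines an admissible function on $(\bq/\bz)^2$. It satisfies $\Delta\delta=0$ and, for rational $y,z$,
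\begin{equation}\label{contract}
\delta(y,z)=Q(1,y,z)-y^w\delta(z/y,1/y)-z^w\delta(y/z,1/z),
\end{equation}
where a term with a zero denominator is omitted. If $(y,z)$ has order $N$ and $|y|,|z|<1$, the points on the right have smaller order. Choosing $|y|,|z|\le\frac12$ and using $2\cdot2^{-w}<1$, we see by induction that $|\delta|$ is bounded, say by $M$.

Next we show that $\delta$ is Lipschitz. Let $L_N$ be its Lipschitz constant, for the maximum norm, on the finite set of points of order at most $N$. Take two such points at distance $\eta$. If $\eta\ge\frac16$, their values differ by at most $12M\eta$. Otherwise they have lifts $(y,z),(y',z')\in[-\frac23,\frac23]^2$ at distance $\eta$. If $0<|y|\le|y'|$, the points $(z/y,1/y)$ and $(z'/y',1/y')$ are at distance at most $2\eta/y^2$. So the middle term of (\ref{contract}) changes by at most
$$
\bigl(Mw+2(2/3)^{w-2}L_{N-1}\bigr)\eta .
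$$
This bound also holds if $y=0$, and by symmetry if $|y'|\le|y|$ and for the last term. Thus $L_N\le\mathrm{const}+4(2/3)^7L_{N-1}$, and the $L_N$ are bounded.

Therefore $\delta$ extends to a Lipschitz function on $(\br/\bz)^2$. Its Fourier coefficients satisfy $\sum(a^2+b^2)|\hat\delta(a,b)|^2<\infty$. From $\Delta\delta=0$ and admissibility we get
$$
\hat\delta(a,b)=\hat\delta(a+b,b)+\hat\delta(a,a+b).
$$
Start from $a,b\ge1$ and $N\ge a+b$, and apply this relation repeatedly to every pair with sum at most $N$. The pairs $(a',b')$ obtained at the end satisfy $N<a'+b'\le2N$. They are distinct, since a pair of positive integers has at most one predecessor. Over this range $\sum(a'+b')^{-2}\le1$, so the Cauchy--Schwarz inequality gives
$$
|\hat\delta(a,b)|^2\le\sum_{\substack{a',b'\ge1\\ a'+b'>N}}(a'+b')^2|\hat\delta(a',b')|^2 .
$$
The right side tends to $0$ as $N\to\infty$. Hence $\delta=0$. By (\ref{recip}), $Q=0$, and so $\phi=0$.
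\end{proof}

\section{Identities shaped like those of Euler and Miki}

Fix a family as in Theorem \ref{tame}. Let $\Be$ be the beta function. Since $\binom{k+l}k^{-1}=\frac{kl}{k+l}\Be(k,l)$, the quadratic form of the family is
\begin{equation}\label{Theta}
\Theta_n=\sum_{i<K}h_i(n)X_iX_{n-i}+\sum_{l=K}^{n-K}(S+U)(n-l,l)\,X_{n-l}X_l .
\end{equation}
Here the $h_i$ are tame, and $S(k,l)$ and $U(k,l)/\Be(k,l)$ are finite sums of products $h(k+l)a(k)b(l)$ of tame functions. We may take $S$ and $U$ symmetric. Since $B_k/k!=-2\zeta(k)/(2\pi i)^k$ for even $k$, the form $\Theta_n$ vanishes at $X_k=\zeta(k)$.

Choose $A>0$ and $0<\theta<\pi/8$ so that all these tame functions are holomorphic and of polynomial growth on $|\arg(z-A)|\le\frac\pi2+2\theta$. Take the inverse Laplace transform along the boundary of this sector. For $d$ large we get
$$
z^{-d}a(z)=\int_0^\infty\alpha(u)e^{-zu}du,\qquad\re z>A,
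$$
where $\alpha$ and $\alpha'$ are continuous on $|\arg u|\le2\theta$, holomorphic inside, zero at $u=0$, and $O(e^{A\re u})$. Do the same for $b$, and expand $k^d=(n-l)^d$. Then $S$ and $U$ become finite sums of products $h(k+l)c(k,l)$, with $h$ tame and
$$
c(k,l)=l^ea(k)b(l),\qquad\text{respectively}\qquad c(k,l)=l^ea(k)b(l)\Be(k,l).
$$
Here $e\ge0$ is an integer, and $a,b$ are now themselves Laplace transforms of functions $\alpha,\beta$ as above. We call these $c$ {\em terms of the first} and {\em second kind}. We may enlarge $K$ so that $K>A+2$, because the coefficients moved to the first sum of (\ref{Theta}) are tame on sectors of the same angle.

Consider the convex sets
$$
\Sigma^\pm=\{0\}\cup\{u:\ 0\le\pm\arg u\le\theta,\ |\im u|\le\theta\},\qquad\Sigma=\Sigma^+\cup\Sigma^-.
$$
Let $\cl^\pm$ consist of the functions of large real $s$ of the form $s^d\int_0^\infty j(u)e^{-su}du$, where $d\ge0$ is an integer and $j$ is continuous on $\Sigma^\pm$, holomorphic inside, and of at most exponential growth. Taking primitives and convolutions shows that $\cl^+$ and $\cl^-$ are rings. Their intersection $\cl$ contains every function that is tame on a sector of the chosen angle. We say that a sequence {\em lies in} $\cl$ if it agrees with an element of $\cl$ at all large even integers.

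\begin{lemma}\label{unique}
{\em(a)} If $f\in\cl^\pm$ and $f(n)=O(e^{-\eta n})$ for even $n$ and some $\eta>0$, then $f=0$.

{\em(b)} Let $f_1,f_2,\ldots\in\cl$ satisfy $|f_N(s)|\le C(Ns)^C$ for all $N$ and all $s\ge s_0$. If $\sum_NN^{-n}f_N(n)=0$ for all large even $n$, then every $f_N$ is zero.
\end{lemma}

\begin{proof}
(a) After the substitution $x=e^{-2u}$, the numbers $n^{-d}f(n)$, for large even $n$, are the moments of an integrable function on $(0,1]$. Their decay makes its Cauchy transform holomorphic for $|x|>e^{-2\eta}$. By Stieltjes inversion, $j=0$ on $(0,\eta)$. By the reflection principle, $j=0$.

(b) The first nonzero $f_N$ would contradict (a).
\end{proof}

From $\Be(k,l)=\int_0^\infty e^{-ku}(1-e^{-u})^{l-1}du$ we obtain $c(s-l,l)=\int_0^\infty\gamma_l(u)e^{-su}du$ where, for the two kinds respectively,
\begin{equation}\label{gamma}
\gamma_l(u)=l^eb(l)\,\alpha(u)e^{lu},\qquad\gamma_l(u)=l^eb(l)\,e^u\int_0^u\alpha(v)(e^u-e^v)^{l-1}dv .
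\end{equation}
For $0\ne u\in\Sigma^\pm$ and $v=\xi u$ with $0\le\xi<1$, the formula $e^u-e^v=u\int_\xi^1e^{tu}dt$ gives
\begin{equation}\label{arg}
|\arg u|\le\pm\arg(e^u-e^v)\le2\theta .
\end{equation}

\begin{lemma}\label{sums}
For $c$ of either kind, $\sum_{l=K}^{n-K}(-1)^lc(n-l,l)$ lies in $\cl$. For $c$ of the first kind, so does $\sum_{l=K}^{n-K}c(n-l,l)$.
\end{lemma}

\begin{proof}
Put $l_0=K-\frac12$. The function $c(n-l,l)$ has polynomial growth in the strip $l_0\le\re l\le n-l_0$. Apply the residue theorem with the kernel $\pi/\sin\pi l$ to the first sum, and the Abel--Plana formula to the second. The left edge of the strip contributes an integral
$$
\int_\br\omega(y)\,c(n-l_0-iy,l_0+iy)\,dy,\qquad\omega(y)=O(e^{-\pi|y|}),
$$
with $\omega$ independent of $n$. By (\ref{gamma}) and (\ref{arg}), $|\gamma_{l_0+iy}(u)|\le C(1+|y|)^ee^{2\theta|y|+C|u|}$ on $\Sigma$. So this integral is in $\cl$, with $j=\int\omega(y)\gamma_{l_0+iy}\,dy$. For even $n$, the right edge contributes a similar integral with the two variables of $c$ exchanged, and it is treated in the same way.

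The second sum also contains $\int_{l_0}^{n-l_0}c(n-l,l)\,dl$. Taken along the segment, this integral is holomorphic and of polynomial growth for $|\arg(n-2l_0)|\le\frac\pi2+2\theta$, so it is in $\cl$ too.
\end{proof}

For $z>0$ and for the two kinds respectively, define
\begin{align*}
\rho_c(s,z)&=\int_{\max(0,\log z)}^\infty\alpha(u)\beta(u-\log z)e^{-su}du,\\
\rho_c(s,z)&=\int_0^\infty\!\!\int_0^\infty\alpha(v)\beta(w)(e^v+ze^w)^{-s}\,dv\,dw .
\end{align*}
By Fubini's theorem we have, with absolute convergence,
\begin{equation}\label{mellin}
\int_0^\infty\rho_c(s,z)z^{l-1}dz=l^{-e}c(s-l,l),\qquad K\le\re l\le s-K .
\end{equation}
Put $g_c=(-z\partial_z)^e\rho_c$, on $z>1$ for the first kind and on $z>0$ for the second. Let $g_S$ and $g_U$ be the sums of $h(s)g_c(s,z)$ over the terms of $S$ and of $U$. The main step is to turn the Bernoulli identity into a functional equation.

\begin{proposition}\label{functional}
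For all large $s$ and all $z>1$, $g_S(s,z)+g_U(s,z-1)=0$.
\end{proposition}

For Miki's identity, for example, $S=-1/k-1/l$ and $U=\Be(k,l)$. This gives $g_S=-z^{-s}$ and $g_U=(1+z)^{-s}$.

\begin{proof}
{\em Step 1: two interpolations.} Let $m$ run over the integers with $|m|\ge2$ for terms of the first kind, and with $|m|\ge1$ for terms of the second. Put
$$
\sigma_c(n)=\sum_{K\le l\le n/2}c(n-l,l)\sum_mm^{-l}.
$$
Substitute $X_k=\zeta(k)$ in (\ref{Theta}). Using the symmetry of $S$ and $U$, and the estimates $\zeta(k)=1+O(2^{-k})$ and $\Be(n/2,n/2)=O(2^{-n})$, we find that
\begin{equation}\label{small}
f_0(n)+\sum_ch(n)\sigma_c(n)\quad\text{is exponentially small.}
\end{equation}
Here $f_0(n)=\sum_{i\ \text{even}}h_i(n)\zeta(i)+\sum_{l\ \text{even}}S(n-l,l)$, which lies in $\cl$ by Lemma \ref{sums}.

Fix $c$, and put $j_m=\sum_{l\ge K}\gamma_l\,m^{-l}$ and $j=\sum_mj_m$. For small $\eta>0$, the series for $j$ converges geometrically in $l$ when $u\in\Sigma$ and $|u|\le\eta$. For real $u\ge0$ we also have $|\gamma_l(u)|\le Cl^ee^{(l+A+1)u}$. Hence, up to an exponentially small error,
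\begin{equation}\label{approx}
\sigma_c(n)\approx\int_0^\eta j(u)e^{-nu}du .
\end{equation}
To continue $j$ analytically, write
\begin{equation}\label{cauchy}
\Phi(t)=\sum_{l\ge K}l^eb(l)t^l=(t\partial_t)^e\Bigl(t^K\int_1^\infty\frac{\beta(\log x)\,x^{-K}}{x-t}\,dx\Bigr).
\end{equation}
The right side is holomorphic off $[1,\infty)$ and is $O(|t|^K|\arg t|^{-e-1})$. For the two kinds,
$$
j_m(u)=\alpha(u)\,\Phi\Bigl(\frac{e^u}m\Bigr),\qquad j_m(u)=\int_0^u\alpha(v)\,\Phi\Bigl(\frac{e^u-e^v}m\Bigr)\frac{e^u\,dv}{e^u-e^v}.
$$
By (\ref{arg}), $j_m=O(|m|^{-K}e^{C|u|}|\im u|^{-e-1})$ on $\Sigma\setminus\br$. So $j$ extends to this set.

Let $\Gamma^\pm$ be the non-real edge of $\Sigma^\pm$, oriented from $0$ to $\infty$, and put
$$
\Psi_c^\pm(s)=\int_{\Gamma^\pm}j(u)e^{-su}du .
$$
By the last bound, the $(e+2)$-fold primitive of $j$ based at $0$ extends continuously to $\Sigma^\pm$, with exponential growth. Integrating by parts and moving the path to the real axis shows that $\Psi_c^\pm\in\cl^\pm$. By (\ref{approx}) and Cauchy's theorem, $\Psi_c^\pm(n)-\sigma_c(n)$ is exponentially small. Now (\ref{small}) and Lemma \ref{unique}(a) give $f_0+\sum h\Psi_c^\pm=0$ for both signs. Therefore
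\begin{equation}\label{nojump}
\sum_ch\,(\Psi_c^+-\Psi_c^-)=0 .
\end{equation}

{\em Step 2: their difference.} For $m<0$ the function $j_m$ is holomorphic inside $\Sigma$, so it contributes nothing to $\Psi_c^+-\Psi_c^-$. We claim that
\begin{equation}\label{jump}
\Bigl(\int_{\Gamma^+}-\int_{\Gamma^-}\Bigr)j_m(u)e^{-su}du=2\pi i\,g_c(s,m)
\end{equation}
for all real $m>1$ (first kind) or $m>0$ (second kind).

Suppose that $e=0$. By Plemelj's formula and (\ref{cauchy}), $\Phi$ is $O(|t|^K)$ and is continuous up to both sides of the cut, with jump $2\pi i\beta(\log t)$. Move both paths to the real axis. For the first kind this gives (\ref{jump}) at once. For the second kind it gives (\ref{jump}) after the change of variable from $u$ to $w$, where $e^u=e^v+me^w$. The case $e>0$ follows by applying $(-m\partial_m)^e$ to both sides. Thus (\ref{nojump}) becomes
$$
\sum_{N\ge2}N^{-s}f_N(s)=0,\qquad f_N(s)=N^s\bigl(g_S(s,N)+g_U(s,N-1)\bigr).
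$$

{\em Step 3: separating the terms.} We check the hypotheses of Lemma \ref{unique}(b), with $s_0=2A+2$. For the first kind and $z>1$,
\begin{equation}\label{first}
\rho_c(s,z)=z^{-s}\int_0^\infty\alpha(w+\log z)\beta(w)e^{-sw}dw .
\end{equation}
For $z\ge2$ and $w\in\Sigma$, Cauchy's estimates bound each derivative of $\alpha$ at $w+\log z$ by $O(z^Ae^{A\re w})$. So $N^sg_c(s,N)$ is in $\cl$ and is $O((Ns)^C)$.

For the second kind there is a polynomial $R_e$ such that
\begin{equation}\label{second}
g_c(s,z)=\int_0^\infty\!\!\int_0^\infty\alpha(v)\beta(w)\,R_e\Bigl(s,\frac{ze^w}{e^v+ze^w}\Bigr)(e^v+ze^w)^{-s}\,dv\,dw .
\end{equation}
Take $z=N-1$. For $s\ge s_0$ we have $N^s(e^v+ze^w)^{-s}\le N^{s_0}e^{-s_0(v+w)/2}$, which gives the required bound. Next substitute
$$
e^v=1+N\xi(e^u-1),\qquad e^w=1+\tfrac Nz(1-\xi)(e^u-1),\qquad0<\xi<1,\quad u>0 .
$$
Then $e^v+ze^w=Ne^u$ and $dv\,dw=N^2z^{-1}(e^u-1)e^{u-v-w}\,d\xi\,du$. The map $t\mapsto\log(1+t)=\int_0^1(t^{-1}+x)^{-1}dx$ preserves the sector $|\arg t|\le2\theta$. So, by (\ref{arg}), $v$ and $w$ stay in this sector when $u\in\Sigma$. Integrating over $\xi$ therefore exhibits $N^sg_c(s,N-1)$ as an element of $\cl$.

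By Lemma \ref{unique}(b) and analyticity in $s$, every $f_N$ vanishes for all $s\ge s_0$. Fix such an $s$. By (\ref{first}) and (\ref{second}), the function $g_S(s,z)+g_U(s,z-1)$ is real analytic for $z>1$, and it is holomorphic and bounded in some half-plane $\re z>z_0$. It vanishes at all large integers, so it is zero by Carlson's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
We use the gauge identities to remove $U$. Put
$$
U_n^\flat(l)=\sum_{p=K}^{n-K}\binom{l-1}{p-1}U(n-p,p),\qquad
\Pi_n(l)=S(n-l,l)+U_n^\flat(l)+U_n^\flat(n-l).
$$
By (\ref{Gp}) and the symmetry of $U$,
\begin{equation}\label{reduced}
\Theta_n+\sum_{p=K}^{n-K}U(n-p,p)\,G_p=\sum_{i<K}h_i^\flat(n)X_iX_{n-i}+\sum_{l=K}^{n-K}\Pi_n(l)X_{n-l}X_l ,
\end{equation}
where $h_0^\flat=h_0+\sum_p\bigl(\binom np-(-1)^p\bigr)U(n-p,p)$ and $h_i^\flat=h_i+2U_n^\flat(n-i)$ for $i>0$. With $q=n-p$ and $i\ge1$,
$$
\binom np\Be(q,p)=\frac n{pq},\qquad
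\binom{n-i-1}{p-1}\Be(q,p)=\frac{(q-1)\cdots(q-i+1)}{(n-1)\cdots(n-i)} .
$$
So Lemma \ref{sums} shows that each $h_i^\flat$ lies in $\cl$. It also shows that $n\mapsto\Pi_n(l)$ lies in $\cl$ for each fixed $l\ge K$.

We claim that, on the integers $K\le l\le n-K$, the function $\Pi_n$ is a polynomial of degree bounded independently of $n$. Fix a large $n$. Consider the smooth functions $\psi$ on $(0,\infty)$ for which every $(z\partial_z)^i\psi$ is $O(z^K+z^{n-K})$, and write $\psi^*(z)=z^n\psi(1/z)$. Let $r_\psi(z)$ be $\psi(1+z)/(1+z)$ minus its Taylor polynomial of degree $K-2$ at $z=0$. Define
$$
\nu(\psi)=\sum_ch(n)\int_0^\infty\rho_c(n,z)\,(z\partial_z)^e\psi\,\frac{dz}z,\qquad
\nu'(\psi)=\int_0^\infty g_U(n,z)\,r_\psi(z)\,dz,
$$
where $c$ runs over the terms of $S$. The integrals converge absolutely, by (\ref{mellin}) and (\ref{second}). Formula (\ref{mellin}) and the binomial theorem give $\nu(z^l)=S(n-l,l)$ and $\nu'(z^l)=U_n^\flat(l)$. Hence the functional
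$$
\Lambda(\psi)=\nu(\psi)+\nu'(\psi)+\nu'(\psi^*)
$$
satisfies $\Lambda(z^l)=\Pi_n(l)$.

If $\psi$ has compact support in $(1,\infty)$, then $\nu'(\psi^*)=0$ and
$$
\Lambda(\psi)=\int_1^\infty\bigl(g_S(n,z)+g_U(n,z-1)\bigr)\psi(z)\,\frac{dz}z=0
$$
by Proposition \ref{functional}. Since $S$ is symmetric, Mellin inversion gives $\nu(\psi^*)=\nu(\psi)$ for compactly supported $\psi$. So $\Lambda$ vanishes on $(0,1)$ as well. It is thus a distribution supported at $1$, of order at most $D$, the largest of $K$ and the exponents $e$. In other words, $\Lambda(\psi)$ is a linear combination of $\psi(1),\dots,\psi^{(D)}(1)$. By dominated convergence, this extends from compactly supported $\psi$ to $\psi=z^l$. The claim follows, with degree at most $D$.

Write $\Pi_n(l)=\sum_{p=1}^{D+1}t_p(n)\binom{l-1}{p-1}$. Interpolation at $l=K,\dots,K+D$ shows that each $t_p$ lies in $\cl$. For fixed $p$, the form $G_p$ differs from $\sum_{l=K}^{n-K}\binom{l-1}{p-1}X_{n-l}X_l$ only in monomials $X_iX_{n-i}$ with $i\le\max(K,p)$, whose coefficients are polynomials in $n$. Subtracting $\sum t_p(n)G_p$ from (\ref{reduced}), we get
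$$
\Theta_n\equiv\sum_{\substack{i\le D+1\\ i\ \text{even}}}\tilde h_i(n)X_iX_{n-i}\pmod{W_n\otimes\bc},\qquad\tilde h_i\in\cl,
$$
for all large even $n$. At $X_k=\zeta(k)$ this reads
$$
\sum_{N\ge1}N^{-n}\sum_i\zeta(i)N^i\,\tilde h_i(n)=0 .
$$
By Lemma \ref{unique}(b), the inner sum is zero for every $N$. Hence every $\tilde h_i$ is zero, and $\Theta_n\in W_n\otimes\bc$.
\end{proof}

We close with an application. For even $k\ge2$, let
$$
E_k(\tau)=-\frac{B_k}{k!}+\frac2{(k-1)!}\sum_{m\ge1}\sigma_{k-1}(m)e^{2\pi im\tau}.
$$
Put $E_{k,l}=E_kE_l+\delta_{k,2}E_l'/l+\delta_{l,2}E_k'/k$, where the prime denotes $(2\pi i)^{-1}d/d\tau$.

\begin{corollary}\label{lift}
Under the hypotheses of Theorem \ref{tame}, for all large even $n$,
$$
(\lambda_0+\lambda_n)\,n!\,E_n=\sum_{\substack{k=2\\ k\ \text{\em even}}}^{n-2}\lambda_k\,k!\,(n-k)!\,E_{k,n-k}.
$$
\end{corollary}

\begin{proof}
Consider the linear map given by $X_0X_n\mapsto-E_n$ and $X_kX_l\mapsto E_{k,l}$ for even $k,l\ge2$. Popa's relations \cite[(A.3)]{Po}, which are also the case $t=1$ of \cite[Thm.~1]{HST}, state that it kills every $G_p$. Now apply Theorem \ref{tame} and Lemma \ref{span}.
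\end{proof}

\begin{remark}\label{sharp}
In the definition of a tame function, the sector cannot be replaced by a half-plane. Take $p=2$ in Theorem \ref{basis} and divide by $2^n$. Then $\lambda_k=2^{-k}(k-1)\binom nk$ for $4\le k\le n-4$, and the remaining coefficients are polynomials in $n$ and $2^{-n}$. This family would therefore qualify as tame.

However, it lies outside $W_n$ whenever $\mathcal S_n\ne0$. Let $P\in\mathcal P_n$ correspond to a normalized Hecke eigenform $f$. The action of $T_2$ on period polynomials \cite{CZ} gives
$$
P(2u,v)+P(u,2v)+P(u+v,2v)+P(2u,u+v)=a_2P(u,v).
$$
So the linear form attached to $P$ in Proposition \ref{defect} sends $\widetilde G$ to $2(a_2-1-2^{n-1})P$. We have $|a_2|\le2^{1+n/2}<2^{n-1}$. The coefficient of $uv^{n-3}$ in $P$ is a nonzero multiple of $L(f,n-2)$, which is a convergent Euler product. Hence this linear form kills $W_n$ but not $G_2+\widetilde G_2$.

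To sum up, every tame family of identities eventually lies in $W_n\otimes\bc$, and
$$
\left\langle\begin{array}{c}\text{gauge}\\ \text{identities}\end{array}\right\rangle=W_n\subset V_n=
\left\langle\begin{array}{c}\text{identities of}\\ \text{Theorem \ref{basis}}\end{array}\right\rangle
$$
has codimension $\dim\mathcal S_n$. No finite collection of tame families can close this gap, so a non-tame ingredient, such as the powers of $2$ in Theorem \ref{basis}, is unavoidable. We have not classified the families whose coefficients involve such exponentials.
\end{remark}

\end{document}
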